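\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Smax}{S_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal photon number and maximal violation of Bell inequalities\\ for post-selected thermal light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coincidences of photons from two independent thermal sources are known to violate a Bell inequality if five photons are post-selected at one site and one photon at another. Here the problem is treated for any number of thermal sources, any linear optics and any local selection of $m+n=N$ photons that yields non-signaling probabilities. It is proven that the CHSH bound $S\le2$ can be violated if and only if $N\ge4$, and that Tsirelson's bound can be exceeded if and only if $N\ge5$. A double slit suffices for the four-photon violation. With six photons it gives $S=2.905$, compared with the previous $2.020$. The largest attainable value approaches the algebraic maximum according to the sharp law $4-S\sim 8\sqrt{2\pi N}\,2^{-N}$, which is realized by four sources. Moreover, a double slit can reproduce every strictly positive table of probabilities exactly. All of these violations are caused by the post-selection. The results thus determine how far ordinary thermal light can imitate nonlocality in a multiphoton experiment.
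\end{abstract}

\section{Introduction}

The experiment of Hanbury Brown and Twiss \cite{HBT} established that photons from a thermal source arrive at separated detectors in a correlated way. For two photons these correlations are weak: the fringes of two independent thermal light sources (TLS) have a visibility of at most $1/3$ \cite{Mandel}. The visibility grows, however, with the order of the correlation function, a fact widely used in interferometry and imaging \cite{Agafonov,Cao,LiuShih,ChenGhost,Bhatti18}. Bhatti, Schneider, Mehringer, Oppel and von Zanthier \cite{Bhatti} applied it to Bell's inequalities \cite{Bell,CHSH,CH}. They post-selected $m$ photons at one position and one photon at another, in the far field of two TLS. In terms of the Clauser--Horne--Shimony--Holt (CHSH) parameter their result reads
\begin{equation}\label{old}
S=2\sqrt2\,\frac{m}{m+2}\;.
\end{equation}
This exceeds the local bound $2$ from six photons on and always stays below Tsirelson's bound $2\sqrt2$ \cite{Tsirelson}.

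It has long been known that local systems can violate Bell's inequalities when events are discarded \cite{Pearle,Berry,Branciard}. This has been demonstrated with threshold detectors \cite{Pomarico} and with tailored bright pulses \cite{Gerhardt}. Thermal light also mimics Bell states after a background subtraction \cite{ChenBell,Shapiro}, and the origin of multiphoton correlations in classical states has recently been reexamined \cite{Salazar}. To our knowledge, none of these works determines how many thermal photons a violation requires, or how large it can be for a given number of photons.

In this paper we address both questions. Let $\Smax(m,n)$ be the supremum of $S$ over all non-signaling tests with thermal light in which $m\ge1$ photons are recorded at one site and $n\ge1$ at the other. Put
\begin{equation}
N=m+n\;,\qquad C=\binom{m+n}{m}\;.
\end{equation}
We prove that
\begin{align}
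&\Smax(m,n)>2\quad\text{if and only if}\quad N\ge4\;,\label{R1}\\
&4-\frac{16}{C+3}\le \Smax(m,n)\le\max\Big\{2,\;4-\frac{32}{3C+5}\Big\}\quad\text{for all }m,n\;,\label{R2}\\
&C\,\big(4-\Smax(m,n)\big)\to16\quad\text{as }\min(m,n)\to\infty\;.\label{R3}
\end{align}
We also show that five photons are necessary and sufficient to exceed $2\sqrt2$. No background is subtracted, and the upper bounds hold for any number of sources and detectors.

Sect.~2 defines the tests and rules out a violation with two or three photons. Sect.~3 gives explicit schemes with four or more photons, and Sect.~4 derives the matching upper bounds. Sect.~5 extends the analysis to arbitrary probability tables and explains the origin of the violation. Sect.~6 contains our conclusions.

\section{System under investigation}

Consider any finite number $K$ of statistically independent thermal modes, followed by passive linear optics. Normally ordered correlation functions \cite{Glauber} are then averages $\av{\cdots}$ over independent circular complex Gaussian amplitudes $z_1,\dots,z_K$ with $\av{|z_s|^2}=1$. The field at any detector is a linear form $E(z)$, whose coefficients include mean photon numbers, optical phases, losses and efficiencies.

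Two observers, Alice and Bob, choose settings $x$ and $y$. Alice assigns an outcome $a$ to certain $m$-fold coincidences among her detectors, possibly at random, and rejects all others. Her \emph{event} $(a,x)$ is thus described by a function
\begin{equation}\label{event}
F_{ax}(z)=\sum_{l}w_l\,|E_{l1}(z)|^2\cdots|E_{lm}(z)|^2\;,\qquad w_l\ge0\;,
\end{equation}
where $l$ runs over the accepted patterns. More generally, we allow $F_{ax}$ to be any nonzero finite sum $\sum_l|f_l(z)|^2$ of squared moduli of homogeneous polynomials of degree $m$. Our upper bounds hold for this larger class, while our constructions use only the form (\ref{event}). Bob's events $H_{by}$ are defined likewise, with degree $n$. As in \cite{Bhatti}, the probabilities are the normalized $N$-th order correlation functions
\begin{equation}\label{prob}
p(a,b|x,y)=\frac{\av{F_{ax}H_{by}}}{\sum_{a',b'}\av{F_{a'x}H_{b'y}}}\;.
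\end{equation}

Until Sect.~5 we take $x,y\in\{0,1\}$ and $a,b=\pm1$. We call the arrangement a \emph{test} if it is non-signaling, i.e., if the mean $A_x$ of $a$ does not depend on $y$ and the mean $B_y$ of $b$ does not depend on $x$. This condition is needed to define the single-site probabilities in the Clauser--Horne inequalities \cite{CH} used in \cite{Bhatti}. When it holds, those inequalities are equivalent to
\begin{equation}\label{chsh}
S=\sum_{a,b,x,y}(-1)^{xy}ab\;p(a,b|x,y)\le2
\end{equation}
and its relabelings. Relabeling maps tests to tests, so it suffices to study Eq.~(\ref{chsh}). We call a pair of events \emph{winning} if $ab=(-1)^{xy}$ and \emph{losing} otherwise. If $d_{xy}$ is the probability of losing at the settings $x,y$, then $S=4-2\sum_{x,y}d_{xy}$.

We first compute the correlation of two events $F=\sum_l|f_l|^2$ and $H=\sum_l|h_l|^2$. Write $f_l=\sum(\psi_l)_{s_1\dots s_m}z_{s_1}\cdots z_{s_m}$ with a symmetric tensor $\psi_l$. We associate with $F$ the bosonic $m$-particle density operator $\rho\propto\sum_l|\psi_l\rangle\langle\psi_l|$, and with $H$ the analogous $n$-particle operator $\sigma$. Their $k$-particle reductions, of unit trace, are denoted by $\rho^{(k)}$ and $\sigma^{(k)}$.

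For single polynomials $f,h$ with tensors $\psi,\chi$, the Gaussian moment theorem gives $\av{|f|^2}=m!\,\|\psi\|^2$ and
\[
\av{|fh|^2}=\sum_{\pi}\langle\psi\otimes\chi|\pi|\psi\otimes\chi\rangle\;,
\]
where $\pi$ runs over the permutations of the $N$ tensor factors. Exactly $m!\,n!\binom mk\binom nk$ of them move $k$ of the first $m$ factors into the last $n$ places. Since $\psi$ and $\chi$ are symmetric, each of these contributes as much as the exchange of $k$ fixed pairs of factors, namely $\|\psi\|^2\|\chi\|^2\Tr\rho^{(k)}\sigma^{(k)}$. By linearity we obtain for all events
\begin{equation}\label{g}
g\equiv\frac{\av{FH}}{\av F\av H}=1+\sum_{k=1}^{\min(m,n)}\binom mk\binom nk\Tr\rho^{(k)}\sigma^{(k)}\;,\qquad 1\le g\le C\;.
\end{equation}
The bounds follow because each trace lies in $[0,1]$ and $\sum_{k\ge0}\binom mk\binom nk=C$. Equation (\ref{g}) is a form of known results on Bombieri norms of products of polynomials \cite{BBEM,Reznick}.

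The means $\av{F_{ax}}$ and $\av{H_{by}}$ are arbitrary, so the outcomes may be strongly biased. They cancel, however, in the odds ratio \cite{Yule}. At fixed settings put $q_{ab}=p(a,(-1)^{xy}b|x,y)$. Then
\begin{equation}\label{odds}
\Omega_{xy}\equiv\frac{q_{++}q_{--}}{q_{+-}q_{-+}}
=\frac{\text{product of $g$ over the two winning pairs}}{\text{product of $g$ over the two losing pairs}}\;.
\end{equation}

We now bound $S$ in terms of these four ratios alone. Choose any numbers $R_{xy}\ge1$ with $\Omega_{xy}\le R_{xy}^2$, and let $M$ be the largest of $|A_0|,|A_1|,|B_0|,|B_1|$. Dropping the indices $x,y$, define
\[
\xi=|q_{+-}-q_{-+}|=\tfrac12|A_x-(-1)^{xy}B_y|\;,\qquad
\eta=|q_{++}-q_{--}|=\tfrac12|A_x+(-1)^{xy}B_y|\;.
\]
We have $\xi\le d$ and $\xi+\eta=\max(|A_x|,|B_y|)\le M$. Therefore
\begin{equation}\label{step1}
(1-d)^2-(M-\xi)^2\le(1-d)^2-\eta^2=4q_{++}q_{--}\le4R^2q_{+-}q_{-+}=R^2(d^2-\xi^2)\;.
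\end{equation}
For $\zeta=d-M\xi\ge0$, expanding the squares verifies the identities
\begin{equation}
\begin{aligned}
\zeta^2&=(1-M^2)(d^2-\xi^2)+(Md-\xi)^2\;,\\
(1-M^2-\zeta)^2&=(1-M^2)\big[(1-d)^2-(M-\xi)^2\big]+(Md-\xi)^2\;.
\end{aligned}
\end{equation}
Together with Eq.~(\ref{step1}) and $R\ge1$ they give $1-M^2-\zeta\le R\zeta$, i.e.,
\begin{equation}\label{step2}
d_{xy}\ge M\xi_{xy}+\frac{1-M^2}{R_{xy}+1}\;.
\end{equation}
The sum $2\sum\xi_{xy}$ is the length of the path $B_1,A_0,B_0,A_1,-B_1$ on the real line. This path visits a point $X$ with $|X|=M$, so its length is at least $|X-B_1|+|X+B_1|\ge2M$. Summing Eq.~(\ref{step2}) thus gives $\sum d_{xy}\ge M^2+(1-M^2)\sum(R_{xy}+1)^{-1}$. Since $0\le M\le1$, every test obeys
\begin{equation}\label{master}
S\le\max\Big\{2,\;4-\sum_{x,y}\frac{2}{R_{xy}+1}\Big\}\;.
\end{equation}

By Eqs.~(\ref{g}) and (\ref{odds}) we may always take $R_{xy}=C$. For $N\le3$ we have $C\le3$, and Eq.~(\ref{master}) yields $S\le2$. Hence \emph{no test with two or three thermal photons violates the CHSH inequality}.

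\section{Violation of Bell's inequalities using four or more photons}

It is convenient to number the eight events by $i$ modulo $8$:
\[
\begin{array}{lll}
\text{Bob:}& i=0,2,4,6 &\text{for}\quad (b,y)=(+,0),\,(+,1),\,(-,0),\,(-,1)\;,\\
\text{Alice:}& i=1,3,5,7 &\text{for}\quad (a,x)=(+,0),\,(-,1),\,(-,0),\,(+,1)\;.
\end{array}
\]
The winning pairs are then $(i,i+1)$ and the losing pairs are $(i,i+3)$. In each scheme below, the four events of an observer have equal means, and $g$ takes one value $g_+$ on all winning pairs and one value $g_-$ on all losing pairs. All single-site probabilities therefore equal $1/2$, so the schemes are non-signaling. The total coincidence rate does not depend on the settings, and
\begin{equation}\label{sym}
S=4\,\frac{g_+-g_-}{g_++g_-}\;.
\end{equation}

We begin with the double slit of \cite{Bhatti}. The far-field intensity at the optical phase $\delta$ is $I(\delta)=|z_1+e^{\mathrm i\delta}z_2|^2/2$. We record several photons at \emph{both} sites and choose
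\begin{equation}\label{slit}
F_i=I(i\pi/4)^m\quad(i\text{ odd})\;,\qquad H_i=I(i\pi/4)^n\quad(i\text{ even})\;.
\end{equation}
As in \cite{Bhatti}, the two outcomes of a setting correspond to positions whose phases differ by $\pi$. Here $\rho$ and $\sigma$ are pure product states, and Eq.~(\ref{g}) reduces to the familiar thermal correlation function (cf.~\cite{Cao,LiuShih,ChenGhost})
\begin{equation}\label{gamma}
g=\gamma_{mn}(t)=\sum_{k\ge0}\binom mk\binom nk t^k\;,
\end{equation}
where $t$ is the squared modulus of the degree of coherence between the two positions. For a phase difference $\theta$ we have $t=\cos^2(\theta/2)$. Thus $g_\pm=\gamma_{mn}(t_\pm)$ with $t_\pm=(2\pm\sqrt2)/4$.

For $n=1$ this reproduces Eq.~(\ref{old}). For $m=n=2$ we have $\gamma_{22}=1+4t+t^2$, so that $g_+-g_-=5/\sqrt2$ and $g_++g_-=27/4$. Proceeding likewise with $\gamma_{32}=1+6t+3t^2$ and $\gamma_{33}=1+9t+9t^2+t^3$, we find
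\begin{equation}\label{double}
S_{2+2}=\frac{40\sqrt2}{27}\approx2.095\;,\qquad
S_{3+2}=\frac{72\sqrt2}{41}\approx2.483\;,\qquad
S_{3+3}=\frac{302\sqrt2}{147}\approx2.905\;.
\end{equation}
With the same sources and detector positions, four photons thus give a larger violation than the six photons of Eq.~(\ref{old}), and six photons exceed Tsirelson's bound. The binomial theorem and the Cauchy--Schwarz inequality further give
\begin{equation}\label{gammabound}
\frac{(1+\sqrt t)^{2m}}{m+1}\le\gamma_{mm}(t)\le(1+\sqrt t)^{2m}\;.
\end{equation}
Hence $g_-/g_+\to0$ and $S\to4$ for $m=n\to\infty$, the value of a Popescu--Rohrlich box \cite{PR}.

A third slit increases the violation. For three equidistant TLS with intensities in the ratio $2:3:2$ we have $I(\delta)=|\sqrt2e^{-\mathrm i\delta}z_1+\sqrt3z_2+\sqrt2e^{\mathrm i\delta}z_3|^2/7$, and the degree of coherence is $(3+4\cos\theta)/7$. Equations (\ref{slit}) and (\ref{gamma}) now apply with $t_\pm=(17\pm12\sqrt2)/49$ and yield
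\begin{equation}\label{triple}
S_{m+1}=\frac{48\sqrt2\,m}{49+17m}\;,\qquad
S_{2+2}=\frac{1104\sqrt2}{631}\approx2.474\;,\qquad
S_{3+2}=\frac{864\sqrt2}{415}\approx2.944\;.
\end{equation}
The last value shows that five photons can exceed $2\sqrt2$. The first expression increases with $m$ and equals $36\sqrt2/25>2$ at $m=3$.

Finally we use four TLS with amplitudes $z_j$, where $j$ is taken modulo $4$. Each beam is divided between the observers, and different beams are never superposed. Bob accepts $n$ photons from one specified source. Alice accepts $m$ photons that all come from one or the other of two specified sources:
\begin{equation}\label{four}
H_{2j}=|z_j|^{2n}\;,\qquad F_{2j+1}=|z_j|^{2m}+|z_{j+1}|^{2m}\;.
\end{equation}
A losing pair has no source in common, so $g_-=1$. For a winning pair, $\av{|z_j|^{2k}}=k!$ gives $g_+=(C+1)/2$. Therefore
\begin{equation}\label{fourS}
S=4-\frac{16}{C+3}\;,
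\end{equation}
which is the lower bound in Eq.~(\ref{R2}). For $m,n\ge2$ we have $C\ge6$ and $S\ge20/9$. The remaining cases with $N\ge4$ have a single photon at one site and are covered by Eq.~(\ref{triple}). Together with Sect.~2 this proves Eq.~(\ref{R1}). Table~1 compares the schemes.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$N$ & Ref.~\cite{Bhatti} & two slits & three slits & four sources & upper bound\\
\hline
4 & 1.697 & 2.095 & 2.474 & 2.222 & 2.609\\
5 & 1.886 & 2.483 & 2.944 & 2.769 & 3.086\\
6 & 2.020 & 2.905 & 3.377 & 3.304 & 3.508\\
7 & 2.121 & 3.158 & 3.603 & 3.579 & 3.709\\
8 & 2.200 & 3.400 & 3.775 & 3.781 & 3.851\\
$\infty$ & $2\sqrt2$ & 4 & 4 & 4 & 4\\
\hline
\end{tabular}
\caption{CHSH parameter for $N$ thermal photons, rounded from the exact expressions. The second column is Eq.~(\ref{old}) with $m=N-1$. The next three use $m=\lceil N/2\rceil$ and $n=\lfloor N/2\rfloor$. The last column follows from Eq.~(\ref{R2}) and holds for every test with $N$ photons.}
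\end{table}

\section{Maximal violation for a given number of photons}

\subsection{Finite photon numbers}

The four odds ratios cannot all be close to $C^2$. To see this, assign to each event of Alice the vector
\[
U_{ax}=\bigoplus_{k=1}^{\min(m,n)}\Big[\frac{1}{C-1}\binom mk\binom nk\Big]^{1/2}\rho^{(k)}_{ax}\;,
\]
and define $V_{by}$ for Bob in the same way. With the Hilbert--Schmidt inner product, Eq.~(\ref{g}) becomes $g=1+(C-1)\,U_{ax}\cdot V_{by}$. All eight vectors have norm at most $1$, and all their inner products are nonnegative. The differences $U_{+x}-U_{-x}$ and $Y_y=V_{+y}-V_{-y}$ therefore have norm at most $\sqrt2$.

For fixed $a,x,y$, the value of $g$ on the winning pair minus its value on the losing pair is $(C-1)\Delta_{axy}$, where
\[
\Delta_{axy}=a(-1)^{xy}\,U_{ax}\cdot Y_y\le1\;.
\]
Since $g\ge1$, the ratio of these two values is at most $1+(C-1)\Delta^+_{axy}$, with $\Delta^+=\max(\Delta,0)$. By Eq.~(\ref{odds}) and the inequality of arithmetic and geometric means we may thus take
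\begin{equation}\label{Rchoice}
R_{xy}=1+\frac{C-1}{2}\sum_a\Delta^+_{axy}\;.
\end{equation}

As in Tsirelson's argument \cite{Tsirelson}, the vectors $W_x=Y_0+(-1)^xY_1$ satisfy $\|W_0\|^2+\|W_1\|^2\le8$, and
\[
\sum_y\Delta_{axy}=a\,U_{ax}\cdot W_x\le\|W_x\|\;,\qquad
\sum_{a,y}\Delta_{axy}=(U_{+x}-U_{-x})\cdot W_x\le\sqrt2\,\|W_x\|\;.
\]
We use this to show that the sum of all eight $\Delta^+_{axy}$ is at most $6$. If no $\Delta$ is negative, the sum is at most $\sqrt2(\|W_0\|+\|W_1\|)\le4\sqrt2<6$. If exactly one is negative, say at the setting $x$, the sum is at most $1+\|W_x\|+\sqrt2\|W_{1-x}\|\le1+\sqrt{24}<6$. If two or more are negative, at most six terms remain, each at most $1$.

Equation (\ref{Rchoice}) now gives $\sum(R_{xy}+1)\le3C+5$, and hence $\sum(R_{xy}+1)^{-1}\ge16/(3C+5)$. Inserting this into Eq.~(\ref{master}) proves the upper bound in Eq.~(\ref{R2}).

For $N\le4$ we have $C\le6$ and thus $S\le60/23<2\sqrt2$. In view of Eqs.~(\ref{triple}) and (\ref{fourS}), \emph{Tsirelson's bound can be exceeded with $N$ thermal photons if and only if $N\ge5$}.

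There is a second consequence. The largest value of $C$ at fixed $N$ is $C_N=\binom{N}{\lfloor N/2\rfloor}$, and $C_{N+1}\ge\frac32C_N$. It follows that $16/(C_{N+1}+3)<32/(3C_N+5)$. For every $N\ge3$, the four-source scheme with $N+1$ photons therefore beats every test with $N$ photons. It reaches any prescribed value $2<S<4$ with at most one photon more than the minimum.

\subsection{Large photon numbers}

We now show that the constant $16$ in Eq.~(\ref{fourS}) is asymptotically optimal, even if the number of sources grows without limit. The idea is that a correlation of order $C$ arises only if two events both concentrate their photons in one common mode. This reduces the problem to distributing modes among the eight events.

Suppose that Eq.~(\ref{R3}) fails. By Eq.~(\ref{fourS}) there is then a sequence of tests with
\begin{equation}\label{contra}
\min(m,n)\to\infty\;,\qquad C(4-S)\to\lambda<16\;.
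\end{equation}
Eventually $S>2$, and Eq.~(\ref{master}) gives $\sum(R_{xy}+1)^{-1}\le(4-S)/2\le8/C$ for every admissible choice of the $R_{xy}$. If a losing pair has the correlation $g$, the choice $R=C/\sqrt g\ge1$ is admissible at its settings. Thus $C/8\le R+1\le2C/\sqrt g$, i.e., $g\le256$. The term $k=1$ of Eq.~(\ref{g}) then shows that
\begin{equation}\label{losing}
mn\Tr\rho^{(1)}\sigma^{(1)}\le255\qquad\text{for every losing pair.}
\end{equation}

Let $\rho_i$ be the density operator of event $i$, for either observer. The Gaussian average is invariant under unitary transformations of $z$. We may therefore assume that $\sum_i\rho_i^{(1)}$, which has trace $8$, is diagonal with decreasing entries. We regard $\mathbb C^K$ as a subspace of $\ell^2$. If $P$ projects onto the first $r$ coordinates and $Q=1-P$, then $\|Q\rho_i^{(1)}Q\|\le8/r$ for all $i$.

After passing to a subsequence, the ratio $g/C$ converges to a limit $w_{ij}$ for every pair of events $i,j$ of different observers, and all $\rho_i^{(k)}$ converge weak-$*$ in the trace class. We use the weak quantum de Finetti theorem (\cite{LNR}, Sect.~2; see also \cite{AmmariNier}). It applies to any sequence of bosonic states over a separable Hilbert space whose particle number tends to infinity and whose reductions all converge weak-$*$. It states that the limits are the moments of a single Borel probability measure on the closed unit ball. In our case there are thus probability measures $\mu_i$ on the unit ball of $\ell^2$ with
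\begin{equation}\label{definetti}
\rho_i^{(k)}\rightharpoonup\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu_i(u)\qquad\text{for every }k\ge1\;.
\end{equation}
In particular, every fixed matrix element converges.

To relate $w_{ij}$ to these measures, fix an event $i$ of Alice and an event $j$ of Bob, with density operators $\rho$ and $\sigma$. Regard $\rho\otimes\sigma$ as a state of two auxiliary sets of modes $\hat a_s$ and $\hat b_s$, and define
\[
\|\hat X\|_*^2=\Tr\big[\hat X^\dagger\hat X\,(\rho\otimes\sigma)\big]\;,\qquad
\hat L=\sum_s\hat b_s^\dagger\hat a_s=\hat L_P+\hat L_Q\;.
\]
Here $\hat L_P$ contains the terms with $s\le r$ and $\hat L_Q$ the rest, so the two commute. Consider the sector with $m'$ particles in the modes $\hat a_s$ and $n'$ in the modes $\hat b_s$. On it
\[
\hat L^\dagger\hat L=\sum_s\hat a_s^\dagger\hat a_s+\sum_{s,s'}\hat a_s^\dagger\hat a_{s'}\hat b_{s'}^\dagger\hat b_s
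\]
equals $m'$ plus the sum of the $m'n'$ operators that exchange one particle of each kind. The same holds for $\hat L_P$ and $\hat L_Q$, with the particles involved in each term projected by $P$ or $Q$. Each of the three operators thus has squared norm at most $m'(n'+1)$ on this sector, and
\begin{equation}\label{Lnorm}
\|\hat L\|_*^2=m+mn\Tr\rho^{(1)}\sigma^{(1)}\;,\qquad\|\hat L_Q\|_*^2\le m+8mn/r\;.
\end{equation}

In the Bargmann representation, states are polynomials, squared norms are Gaussian averages, and $\hat L=\sum_sz_s'\,\partial/\partial z_s$. Hence $\hat L^m$ maps $f(z)h(z')$ to $m!\,f(z')h(z')$, which shows that $\|\hat L^m\|_*^2=m!^2g$. Put $\kappa_k=\prod_{l=0}^{k-1}(m-l)(n+l+1)$, so that $\kappa_m=m!^2C$. For fixed $k\le m$ we obtain
\begin{equation}\label{chain}
\sqrt{\frac gC}=\frac{\|\hat L^m\|_*}{\sqrt{\kappa_m}}
\le\frac{\|\hat L^k\|_*}{\sqrt{\kappa_k}}
\le\frac{\|\hat L_P^k\|_*}{\sqrt{\kappa_k}}+k\,\frac{\|\hat L_Q\|_*}{\sqrt{\kappa_1}}\;.
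\end{equation}
Both inequalities follow from the bounds on the sector norms. The second also uses the identity $\hat L^k-\hat L_P^k=\sum_{l=0}^{k-1}\hat L^l\hat L_P^{k-1-l}\hat L_Q$.

For fixed $k$ and $r$, the quantity $\|\hat L_P^k\|_*^2$ is a sum of $r^{2k}$ terms
\[
\Tr\big[\rho\,\hat a^\dagger_{s_1}\cdots\hat a^\dagger_{s_k}\hat a_{s'_1}\cdots\hat a_{s'_k}\big]\;
\Tr\big[\sigma\,\hat b_{s_1}\cdots\hat b_{s_k}\hat b^\dagger_{s'_1}\cdots\hat b^\dagger_{s'_k}\big]\;.
\]
Normal ordering changes the second factor by $O(n^{k-1})$. The normally ordered factors are matrix elements of $\rho^{(k)}$ and $\sigma^{(k)}$, multiplied by $m!/(m-k)!$ and $n!/(n-k)!$. Since $\kappa_k\sim(mn)^k$, Eq.~(\ref{definetti}) gives
\begin{equation}
\frac{\|\hat L_P^k\|_*^2}{\kappa_k}\to J_{k,r}=\iint|\langle u|P|v\rangle|^{2k}\,d\mu_i(u)\,d\mu_j(v)\;.
\end{equation}
Equations (\ref{Lnorm}) and (\ref{chain}) therefore imply $\sqrt{w_{ij}}\le\sqrt{J_{k,r}}+k\sqrt{8/r}$.

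We let $r\to\infty$ and then $k\to\infty$. By dominated convergence, $w_{ij}$ is at most the probability under $\mu_i\otimes\mu_j$ that $|\langle u|v\rangle|=1$. In the unit ball this requires $u$ and $v$ to lie on the same \emph{ray}, by which we mean a set $\omega=\{e^{\mathrm i\varphi}u_0:\varphi\in\mathbb R\}$ with $\|u_0\|=1$. Hence
\begin{equation}\label{atoms}
w_{ij}\le\sum_\omega\mu_i(\omega)\,\mu_j(\omega)\;,
\end{equation}
where only countably many rays contribute. For a losing pair, Eqs.~(\ref{losing}) and (\ref{Lnorm}) together with $\|\hat L_P\|_*\le\|\hat L\|_*+\|\hat L_Q\|_*$ give $J_{1,r}\le8/r$. Letting $r\to\infty$ yields $\iint|\langle u|v\rangle|^2d\mu_i\,d\mu_j=0$. Thus no ray has positive mass for both $\mu_i$ and $\mu_{i+3}$.

Now take a ray with positive mass for two neighbors $i$ and $i+1$. It has no mass for $i+3$, $i+4$, $i+5$ or $i+6$, and it cannot have mass for both $i-1$ and $i+2$. The events for which it has mass therefore lie in a triple $\{j-1,j,j+1\}$. We fix one such $j$ and call it the center of the ray. Let $c_i$, $c_i^-$ and $c_i^+$ be the total masses that $\mu_i$ gives to the rays with center $i$, $i-1$ and $i+1$, respectively. Then $c_i+c_i^-+c_i^+\le1$, and Eq.~(\ref{atoms}) gives
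\[
w_{i,i+1}\le c_i\,c_{i+1}^-+c_i^+c_{i+1}\le\tfrac12\,(c_i+2c_i^+)(c_{i+1}+2c_{i+1}^-)\;.
\]
Since $(c_i+2c_i^+)(c_i+2c_i^-)\le(c_i+c_i^++c_i^-)^2\le1$, multiplication around the cycle yields
\begin{equation}\label{product}
\prod_{i=0}^{7}w_{i,i+1}\le2^{-8}\;.
\end{equation}

Finally, let $R_{xy}$ be the geometric mean of $g$ over the two winning pairs, which is admissible because $g\ge1$. Equation (\ref{master}) and the inequality of arithmetic and geometric means give
\[
C(4-S)\,\prod_{x,y}\Big(\frac{R_{xy}+1}{C}\Big)^{1/4}\ge8\;.
\]
In the limit this reads $\lambda\,(\prod_iw_{i,i+1})^{1/8}\ge8$. By Eq.~(\ref{product}) we get $\lambda\ge16$, contradicting Eq.~(\ref{contra}). This proves Eq.~(\ref{R3}).

For fixed $N\ge4$, Eq.~(\ref{R2}) shows that an optimal division of the photons has $C\ge\frac23C_N$. This forces $\min(m,n)\to\infty$ as $N\to\infty$. Equations (\ref{R3}) and (\ref{fourS}) and Stirling's formula then give the sharp law
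\begin{equation}\label{law}
4-\max_{m+n=N}\Smax(m,n)\;\sim\;\frac{16}{C_N}\;\sim\;8\sqrt{2\pi N}\;2^{-N}\;.
\end{equation}

\section{Arbitrary correlations and the role of post-selection}

We now allow any finite numbers of settings and outcomes. Let $p_{ij}=p(a,b|x,y)>0$ be a prescribed table, where $i=(a,x)$ labels Alice's events and $j=(b,y)$ runs over the $D\ge2$ events of Bob. With the double slit and $m=n$ we choose
\[
H_j=I(2\pi j/D)^m\;,\qquad F_i=\sum_{l=1}^DT_{il}\,I(2\pi l/D)^m\;.
\]
Then $\av{F_iH_j}=(2m)!\,(T\Gamma)_{ij}$, where $\Gamma_{lj}=\gamma_{mm}\big(\cos^2\frac{\pi(l-j)}D\big)/\gamma_{mm}(1)$. By Eq.~(\ref{gammabound}), $\Gamma$ tends to the identity matrix as $m\to\infty$. For large $m$ the matrix $T=p\,\Gamma^{-1}$ therefore exists and has positive entries, and with this choice Eq.~(\ref{prob}) returns $p$. Thus \emph{two TLS reproduce every strictly positive table exactly with finitely many photons}. Strict positivity is also necessary, since $g\ge1$.

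If more sources are allowed, we can determine the required number of photons up to an additive constant. Let $\Lambda$ be the least number for which there are positive $\alpha_i,\beta_j,Z_{xy}$ with
\begin{equation}
1\le\alpha_i\beta_jZ_{xy}\,p_{ij}\le\Lambda\qquad\text{for all }i,j\;.
\end{equation}
The minimum exists because, in terms of logarithms, this is a feasible linear program bounded from below. By Eqs.~(\ref{prob}) and (\ref{g}), any thermal realization of $p$ has $C\ge\Lambda$.

Conversely, suppose that $C\ge1+D(\Lambda-1)$. Put $T_{ij}=(\alpha_i\beta_jZ_{xy}p_{ij}-1)/(C-1)$ and $T_{i0}=1-\sum_{j=1}^DT_{ij}$. These numbers are nonnegative. With $D+1$ sources take
\[
H_j=\beta_j^{-1}|z_j|^{2n}\;,\qquad F_i=\alpha_i^{-1}\sum_{l=0}^DT_{il}\,|z_l|^{2m}\;.
\]
Then $\av{F_iH_j}=m!\,n!\,[1+(C-1)T_{ij}]/(\alpha_i\beta_j)=m!\,n!\,Z_{xy}p_{ij}$, which realizes $p$. For fixed $D$ and large $\Lambda$, the least number of photons is therefore
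\begin{equation}
N=\log_2\Lambda+\tfrac12\log_2\log_2\Lambda+O(1)\;.
\end{equation}

In \cite{Bhatti} the violation was interpreted as nonlocal multiparticle entanglement. The results above do not support this reading. Given the amplitudes $z$, the counts at the detectors are independent Poisson variables whose means depend only on the local settings. If rejection is kept as a further outcome, the statistics of every scheme considered here take the local form $\av{p(a|x,z)\,p(b|y,z)}$. Photon subtraction does not alter this. It multiplies the Glauber--Sudarshan function by a nonnegative factor and so leaves the field separable.

The violation enters through the normalization in Eq.~(\ref{prob}). For the double slit with $z_1=1$ and $z_2=e^{\mathrm i\varphi}$, Alice's total acceptance rate at the setting $\delta$ is proportional to
\[
I(\delta)^m+I(\delta+\pi)^m=[1+\cos(\delta+\varphi)]^m+[1-\cos(\delta+\varphi)]^m\;.
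\]
For $m\ge2$ this depends on $\delta+\varphi$, so different settings select different subensembles of $z$. This is the detection loophole \cite{Pearle,Berry}. In the schemes of Sect.~3 it leaves no trace in the single-site probabilities or in the total coincidence rates.

\section{Conclusion}

We have shown that post-selected thermal light needs exactly four photons to violate the CHSH inequality and exactly five to exceed Tsirelson's bound. The largest violation approaches $4$ according to Eq.~(\ref{law}). Four sources attain this law, including its constant, and never need more than one photon above the minimum. The values in Eq.~(\ref{double}) require only a different choice of intensity products in the double-slit experiment of \cite{Bhatti}.

For multiphoton experiments this means that even a nearly maximal violation, with unbiased outcomes and setting-independent rates, does not by itself exclude a thermal source. A non-signaling value above the upper bound in Eq.~(\ref{R2}) does. Two questions remain open: the exact value of $\Smax(m,n)$ at finite $N\ge4$, and whether two or three thermal photons can violate a Bell inequality with more settings or outcomes.

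\end{document}
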